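\documentclass[11pt,reqno]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bp}{\mathbf P}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\tensor}{\otimes}
\newcommand{\brk}{\underline{\operatorname{rk}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Redundancy of higher transvectants]{Redundancy of higher transvectants for semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

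\begin{abstract}
Let $\lie g$ be a complex semisimple Lie algebra and let $V$ be a tensor product of simple finite dimensional $\lie g$-modules. The projections of a decomposable tensor onto the simple summands of~$V$ generalise the transvectants of binary forms. We find all collections of transvectants which embed the Segre variety. This solves, for every~$\lie g$ and any number of factors, a problem of Abdesselam and Chipalkatti, who settled the case of two binary forms. We also show that the transvectants of order less than~$2s$ determine every tensor of border rank at most~$s$, obtain syzygies which eliminate the higher transvectants, and describe the ambiguity that arises when transvectants of order one are omitted.
\end{abstract}

\maketitle

\section*{Introduction}
The basic operation in the invariant theory of binary forms is transvection (cf.~\cite{O}). The transvectants $u_0,u_1,\dots$ of two forms $A$ and~$B$ are the components of $A\tensor B$ in the Clebsch--Gordan decomposition. Up to scalars, $u_0$ is the product of the forms and $u_1$ is their Jacobian. The components of an arbitrary tensor are independent, but those of a decomposable tensor satisfy many relations, and one would like to know how many of them are really needed.

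Abdesselam and Chipalkatti proved in~\cite{AC} that $u_0$ and~$u_1$ suffice. They classified the quadratic syzygies between transvectants and showed that $u_0u_d$, $d\ge2$, can be expressed through $u_0,\dots,u_{d-1}$. In geometric terms, the pair $(u_0,u_1)$ defines a closed embedding of a product of two projective spaces, which they called the incomplete Segre imbedding. They also raised the corresponding problem for other groups, namely to find which summands of a tensor product of two simple modules must be retained in order to embed the Segre variety. As evidence that an analogous result might exist, they computed examples for $SL_3$, for~$G_2$ and for the symmetric group~$S_5$.

In this paper we solve that problem for all complex semisimple Lie algebras, and hence for all connected reductive groups. Finite groups are not considered. The answer has the same form in all types and for any number of factors. If $\lambda$ is the sum of the highest weights of the factors, one must retain the summands whose highest weight is $\lambda$ or $\lambda-\alpha$ with $\alpha$ a simple root, and no others are needed. For two factors, the summands of the second kind are among those detected by the Gaussian map of the flag variety (\cite{W,Ku}), but we do not use the results on that map.

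We deduce this from a more general fact. If the highest weight of a summand differs from~$\lambda$ by a sum of $d$ simple roots, we say that the summand has order~$d$. We show that a non-zero tensor with no components of order less than~$d$ has border rank greater than~$d$. The proof does not require the decomposition of the tensor product or any recoupling coefficients. It combines the description of singular vectors by their leading terms (\cite{PRV}) with two devices from the study of tensor rank. One is the reduction to a Borel fixed point (cf.~\cite{LM,BB}), and the other is the border version of the substitution method (\cite{BL,LM}).

Section~\ref{MR} contains the statements. In Section~\ref{RK} we prove the rank estimate and the embedding theorem, which are illustrated in Section~\ref{EX}. The syzygies are obtained in Section~\ref{SY}. Finally, in Section~\ref{FI} we determine the fibres of the map defined by the Cartan product and an arbitrary collection of transvectants of order one.

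\section{Main results}\label{MR}
All vector spaces and varieties are over~$\bc$, and $\bp(M)$ denotes the space of lines in~$M$. We write $\bz_+$ for the set of non-negative integers.

\subsection{}\label{MR10}
Let $\lie g$ be a semisimple Lie algebra with Chevalley generators $e_i,f_i,h_i$, $i\in I$, and let $G$ be the corresponding simply connected group. Let $\lie n^+$ be the subalgebra generated by the~$e_i$. Denote by $\alpha_i$ and $\varpi_i$ the simple roots and the fundamental weights, and by $Q^+$ and~$P^+$ their respective $\bz_+$-spans. For $\eta=\sum_i m_i\alpha_i\in Q^+$ set $\het\eta=\sum_i m_i$. We write $\zeta\le\eta$ if $\eta-\zeta\in Q^+$.

Given $\mu\in P^+$, let $V(\mu)$ be the simple module with highest weight vector~$v_\mu$ of weight~$\mu$. Let $V(\mu)'$ be the sum of its other weight spaces, and let $\xi_\mu\in V(\mu)^*$ be the linear form which vanishes on $V(\mu)'$ and equals~$1$ on~$v_\mu$. A {\em singular vector} in a $\lie g$-module is a non-zero weight vector annihilated by all the~$e_i$.

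The {\em Cartan product} $V(\mu)\tensor V(\nu)\to V(\mu+\nu)$, $x\tensor y\mapsto xy$, is the homomorphism of $\lie g$-modules which sends $v_\mu\tensor v_\nu$ to~$v_{\mu+\nu}$. For $x\in V(\mu)$ define a regular function on~$G$ by
$$
F_x(g)=\xi_\mu(gx).
$$
Then $F_{xy}=F_xF_y$, and $x\mapsto F_x$ identifies $R=\bigoplus_{\mu\in P^+}V(\mu)$ with a subalgebra of~$\bc[G]$. In particular, $R$ is a domain.

\subsection{}\label{MR20}
Fix $r\ge1$ and $\lambda_1,\dots,\lambda_r\in P^+$, and set
$$
\lambda=\lambda_1+\cdots+\lambda_r,\qquad V=V(\lambda_1)\tensor\cdots\tensor V(\lambda_r),\qquad v=v_{\lambda_1}\tensor\cdots\tensor v_{\lambda_r}.
$$
\begin{defn}
Let $\eta\in Q^+$ be such that $\lambda-\eta\in P^+$. A {\em transvectant of type~$\eta$} is an element of $\Hom_{\lie g}(V,V(\lambda-\eta))$. Its {\em order} is $\het\eta$.
\end{defn}
For $\eta\in Q^+$ let $V[\eta]$ be the sum of all simple submodules of~$V$ of highest weight $\lambda-\eta$, and let $\tau_\eta:V\to V[\eta]$ be the $\lie g$-equivariant projection. For $d\in\bz_+$ set
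$$
V[\ge d]=\bigoplus_{\het\eta\ge d}V[\eta],\qquad V[\le d]=\bigoplus_{\het\eta\le d}V[\eta].
$$
Thus, $V[\ge d]$ is the common kernel of the transvectants of order less than~$d$.

Up to a scalar, the only transvectant of order zero is
$$
u_0(x_1\tensor\cdots\tensor x_r)=x_1\cdots x_r.
$$
To describe those of order one, let $J_i=\{k\,:\,\lambda_k(h_i)>0\}$. Given $\bn=(n_1,\dots,n_r)\in\bc^r$ with $n_k=0$ for $k\notin J_i$, set
\begin{equation}\label{MR20.10}
w_i(\bn)=\sum_{k\in J_i}\frac{n_k}{\lambda_k(h_i)}\,v_{\lambda_1}\tensor\cdots\tensor f_iv_{\lambda_k}\tensor\cdots\tensor v_{\lambda_r}.
\end{equation}
Every vector of weight $\lambda-\alpha_i$ in~$V$ can be written uniquely in this form, and $e_jw_i(\bn)=\delta_{i,j}(\sum_k n_k)v$. Therefore, $w_i$ identifies
$$
N_i=\{\bn\in\bc^r\,:\, n_k=0\text{ for }k\notin J_i,\ n_1+\cdots+n_r=0\}
$$
with the highest weight space of~$V[\alpha_i]$. In particular, the space of transvectants of type~$\alpha_i$ has dimension $\max(|J_i|-1,0)$.

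\subsection{}\label{MR30}
Let
$$
X=\bp(V(\lambda_1))\times\cdots\times\bp(V(\lambda_r))\subset\bp(V)
$$
be the Segre variety. A collection of transvectants has a common kernel~$K$, which is a submodule of~$V$, and every submodule arises in this way. If $\bp(K)\cap X=\emptyset$, the projection from $\bp(K)$ gives a morphism $p_K:X\to\bp(V/K)$. In that case we say that $p_K$ is {\em defined}. Our main result is the following.

\begin{thm}\label{thm1}
Let $K$ be a $\lie g$-submodule of~$V$.
\begin{enumerate}[{\rm(i)}]
\item The morphism $p_K$ is defined if and only if $K\subset V[\ge1]$.
\item It is defined and is a closed embedding if and only if $K\subset V[\ge2]$.
\end{enumerate}
In other words, a collection of transvectants embeds~$X$ if and only if its span contains all transvectants of orders zero and one.
\end{thm}

For two factors, which is the setting of~\cite{AC}, this reads as follows.
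\begin{cor}
Let $\mu,\nu\in P^+$. There is a unique minimal collection of simple summands of $V(\mu)\tensor V(\nu)$ which embeds the Segre variety. The corresponding embedding is
$$
\bp(V(\mu))\times\bp(V(\nu))\hookrightarrow
\bp\Big(V(\mu+\nu)\oplus\bigoplus_{i\in I\,:\,\mu(h_i)\nu(h_i)>0}V(\mu+\nu-\alpha_i)\Big).
$$
\end{cor}

\subsection{}\label{MR40}
The {\em rank} of $t\in V$ is the least number of decomposable tensors whose sum is~$t$. The {\em border rank} $\brk t$ is the least~$m$ such that $t$ is a limit of tensors of rank at most~$m$. The set of tensors of rank at most~$m$ is constructible, so its Euclidean and Zariski closures coincide. Theorem~\ref{thm1} is derived from the cases $d=1,2$ of the next result.

\begin{thm}\label{thm2}
Let $d,s\in\bz_+$.
\begin{enumerate}[{\rm(i)}]
\item Every non-zero $t\in V[\ge d]$ satisfies $\brk t\ge d+1$.
\item Two tensors of border rank at most~$s$ are equal provided that all their transvectants of order less than~$2s$ are equal.
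\end{enumerate}
\end{thm}
Neither bound can be improved in general (see~\ref{EX10}). For $r=2$ we determine in~\ref{RK60} exactly which transvectants are needed in~(ii).

\subsection{}\label{MR50}
The higher transvectants of a decomposable tensor can be recovered by syzygies of the same shape as those found in~\cite{AC} for binary forms.

\begin{thm}\label{thm3}
Let $u$ be a transvectant of type~$\eta$ and of order $d\ge2$.
\begin{enumerate}[{\rm(i)}]
\item There is a $G$-equivariant homogeneous quadratic map $\Phi:\bigoplus_{\zeta<\eta}V[\zeta]\to V(2\lambda-\eta)$ such that for all decomposable $t\in V$
$$
u_0(t)u(t)=\Phi\Big(\sum_{\zeta<\eta}\tau_\zeta(t)\Big).
$$
\item There is a $G$-equivariant homogeneous polynomial map $\Theta:V[\le1]\to V(d\lambda-\eta)$ of degree~$d$ such that for all decomposable $t\in V$
$$
u_0(t)^{d-1}u(t)=\Theta\Big(\tau_0(t)+\sum_{i\in I}\tau_{\alpha_i}(t)\Big).
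$$
\end{enumerate}
\end{thm}
Since $R$ is a domain, $u(t)$ is obtained from either identity by a division in~$R$.

\subsection{}\label{MR60}
Finally, suppose that only some transvectants of order one are retained, together with~$u_0$. This amounts to choosing subspaces $K_i\subset N_i$, $i\in I$, and setting
\begin{equation}\label{MR60.10}
K=V[\ge2]\oplus\bigoplus_{i\in I}U(\lie g)w_i(K_i).
\end{equation}
Every non-zero $x\in V(\mu)$ is, up to a scalar, a unique product of prime elements of~$R$. Each of these primes~$\varphi$ lies in $V(\deg\varphi)$ for some non-zero $\deg\varphi\in P^+$ (see~\ref{FI10}). We write $\ord_\varphi x$ for the multiplicity of~$\varphi$ in~$x$.

\begin{thm}\label{thm4}
Let $K$ be given by~\eqref{MR60.10}.
\begin{enumerate}[{\rm(i)}]
\item The points of $X$ represented by $x_1\tensor\cdots\tensor x_r$ and $y_1\tensor\cdots\tensor y_r$ have the same image under~$p_K$ if and only if
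$$
\bn(\varphi):=(\ord_\varphi x_k-\ord_\varphi y_k)_{1\le k\le r}\in K_i
$$
for all primes~$\varphi$ and all $i\in I$ such that $(\deg\varphi)(h_i)>0$.
\item The morphism $p_K$ is injective if and only if no~$K_i$ contains a non-zero vector $\bn\in\bz^r$ with $|n_k|\le\lambda_k(h_i)$ for all $1\le k\le r$.
\end{enumerate}
\end{thm}
Whenever $N_i\ne0$, a general hyperplane in~$N_i$ avoids the finitely many vectors in~(ii). This gives the following
\begin{cor}
For any number of factors, the points of~$X$ are separated by $u_0$ together with one general transvectant of type~$\alpha_i$ for each $i\in I$ with $|J_i|\ge2$.
\end{cor}

\section{Singular vectors and border rank}\label{RK}

\subsection{}\label{RK10}
We begin with the reduction to singular vectors.
\begin{lem}
Let $K$ be a submodule of~$V$ which contains a non-zero tensor of border rank at most~$m$. Then $K$ contains a singular vector of border rank at most~$m$.
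\end{lem}
\begin{proof}
The set $\{[t]\in\bp(K)\,:\,\brk t\le m\}$ is non-empty, closed and $G$-stable. By the Borel fixed point theorem (\cite[Theorem~10.4]{Bo}) it contains a point fixed by the standard Borel subgroup of~$G$. The corresponding line is spanned by a singular vector.
\end{proof}

\subsection{}\label{RK20}
Suppose that $r\ge2$ and write
$$
V=W\tensor V(\lambda_r),\qquad W=V(\lambda_1)\tensor\cdots\tensor V(\lambda_{r-1}).
$$
We use the notation of~\ref{MR20} and~\ref{MR40} for~$W$ as well, with $\lambda-\lambda_r$ in place of~$\lambda$. Given $t\in V$, set
$$
C(t)=\{(1\tensor\xi)(t)\,:\,\xi\in V(\lambda_r)^*\}\subset W,\qquad \ell(t)=(1\tensor\xi_{\lambda_r})(t)\in C(t).
$$
\begin{lem}
Let $t\in V$ be a singular vector of weight $\lambda-\eta$ and let $d=\het\eta$.
\begin{enumerate}[{\rm(i)}]
\item We have $C(t)=U(\lie n^+)\ell(t)$.
\item There exists $0\le j\le d$ such that $\dim(C(t)\cap W[\ge j])\ge d-j+1$.
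\end{enumerate}
\end{lem}
\begin{proof}
Since $e_it=0$, we have
$$
e_i\big((1\tensor\xi)(t)\big)=-(1\tensor(\xi\circ e_i))(t)=(1\tensor e_i\xi)(t),\qquad \xi\in V(\lambda_r)^*,\ i\in I.
$$
Thus, $\xi\mapsto(1\tensor\xi)(t)$ is a homomorphism of $\lie n^+$-modules. The form $\xi_{\lambda_r}$ is a lowest weight vector of the simple module $V(\lambda_r)^*$, and so generates it over~$\lie n^+$. This proves~(i).

In particular, $x=\ell(t)$ is non-zero. It has weight $\lambda-\lambda_r-\eta$. Write $W$ as a direct sum of simple modules. Among the summands in which $x$ has a non-zero component, choose one, say~$M$, whose highest weight $\lambda-\lambda_r-\zeta$ has $j=\het\zeta$ as small as possible. Then $\zeta\le\eta$ and $x\in W[\ge j]$.

A non-zero weight vector of~$M$ which is not of the highest weight is not annihilated by all the~$e_i$. Hence there exist $i_1,\dots,i_{d-j}\in I$ such that $e_{i_{d-j}}\cdots e_{i_1}x$ has a non-zero component in~$M$. The vectors
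$$
x,\quad e_{i_1}x,\quad\dots,\quad e_{i_{d-j}}\cdots e_{i_1}x
$$
are then non-zero and have distinct weights. They lie in the submodule $W[\ge j]$, and they lie in~$C(t)$ by~(i).
\end{proof}

\subsection{}\label{RK30}
The next lemma is a form of the border substitution method of~\cite{BL,LM}. We include its short proof.
\begin{lem}
Let $t\in V$, $m=\brk t$, and let $C\subset C(t)$ be a subspace of dimension $p+1$, $p\in\bz_+$. Then $C$ contains a non-zero tensor of border rank at most $m-p$.
\end{lem}
\begin{proof}
The dimension of $C(t)$ is a matrix rank, hence is lower semicontinuous, and so $p+1\le m$. Choose a subspace $\Xi\subset V(\lambda_r)^*$ which is mapped isomorphically onto~$C$ by $\xi\mapsto(1\tensor\xi)(t)$, and fix a norm on it. Write
$$
t=\lim_{n\to\infty}t_n,\qquad t_n=\sum_{a=1}^m x_{n,a}\tensor y_{n,a},
$$
where the $x_{n,a}\in W$ are decomposable and $y_{n,a}\in V(\lambda_r)$. Since $\dim\Xi=p+1$, there exists $\xi^{(n)}\in\Xi$ of norm one which vanishes on $y_{n,1},\dots,y_{n,p}$. Then $(1\tensor\xi^{(n)})(t_n)$ has rank at most $m-p$. After passing to a subsequence, the $\xi^{(n)}$ converge to some non-zero $\xi\in\Xi$. The tensor
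$$
(1\tensor\xi)(t)=\lim_{n\to\infty}(1\tensor\xi^{(n)})(t_n)
$$
has the required properties.
\end{proof}

\subsection{}\label{RK40}
We can now prove Theorem~\ref{thm2}. For~(i) we use induction on~$r$. If $r=1$ then $V$ is simple, so $V[\ge d]\ne0$ only for $d=0$, and the assertion is clear.

Let $r\ge2$, and let $m$ be the least border rank of a non-zero element of $V[\ge d]$. By Lemma~\ref{RK10} it is attained on a singular vector $t\in V[\ge d]$. The weight of~$t$ is $\lambda-\eta$ with $d'=\het\eta\ge d$. By Lemma~\ref{RK20}, for some $0\le j\le d'$ the space $C(t)\cap W[\ge j]$ contains a subspace of dimension $d'-j+1$. Lemma~\ref{RK30} now yields a non-zero $y\in W[\ge j]$ with $\brk y\le m-(d'-j)$. On the other hand, $\brk y\ge j+1$ by the induction hypothesis. Therefore
$$
m\ge (d'-j)+(j+1)=d'+1\ge d+1.
$$

To prove~(ii), observe that the difference of the two tensors lies in $V[\ge2s]$ and has border rank at most~$2s$. By~(i) it is zero.\qed

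\subsection{}\label{RK50}
We turn to Theorem~\ref{thm1}. The tangent space at $t=x_1\tensor\cdots\tensor x_r\ne0$ to the cone over~$X$ is
$$
T_t=\sum_{k=1}^r x_1\tensor\cdots\tensor x_{k-1}\tensor V(\lambda_k)\tensor x_{k+1}\tensor\cdots\tensor x_r.
$$
Its elements are limits of difference quotients of decomposable tensors, so they have border rank at most~$2$. By Theorem~\ref{thm2},
\begin{equation}\label{RK50.10}
T_t\cap V[\ge2]=0.
\end{equation}

A submodule~$K$ is the direct sum of its intersections with the $V[\eta]$, and $V[0]$ is the simple module generated by~$v$. Thus, if $K\not\subset V[\ge1]$ then $v\in K$ and $p_K$ is not defined. If $K\subset V[\ge1]$ then $K$ contains no non-zero decomposable tensor by Theorem~\ref{thm2}. This proves~(i).

Suppose that $K\subset V[\ge2]$. Then $K$ contains no non-zero tensor of rank at most~$2$, so $p_K$ is injective. By~\eqref{RK50.10}, its differential is injective at every point. Since $X$ is projective, $p_K$ is a closed embedding (\cite[Proposition~II.7.3]{H}).

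Conversely, suppose that $K$ is contained in $V[\ge1]$ but not in $V[\ge2]$. Then $K$ contains $w_i(\bn)$ for some $i\in I$ and some non-zero $\bn\in N_i$. By~\eqref{MR20.10} this vector lies in~$T_v$ and is not proportional to~$v$. Hence the differential of~$p_K$ at~$[v]$ has a non-zero kernel, and $p_K$ is not an embedding.\qed

\subsection{}\label{RK60}
For two factors, both the rank and the border rank of~$t$ equal $\dim C(t)$. In this case Theorem~\ref{thm1} has an exact analogue for tensors of any given rank.
\begin{prop}
Let $r=2$, let $s\ge1$ and let $K$ be a submodule of~$V$. The map $V\to V/K$ is injective on the set of tensors of rank at most~$s$ if and only if $\dim U(\lie n^+)\ell(t)>2s$ for every singular vector $t\in K$.
\end{prop}
\begin{proof}
The differences of two tensors of rank at most~$s$ are precisely the tensors of rank at most~$2s$. Injectivity therefore means that $K$ contains no non-zero tensor of rank at most~$2s$. It remains to apply Lemmas~\ref{RK10} and~\ref{RK20}(i).
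\end{proof}
By~\cite{PRV}, if $\lambda-\eta\in P^+$ then $\ell$ maps the highest weight space of~$V[\eta]$ isomorphically onto
$$
\{x\in V(\lambda_1)_{\lambda_1-\eta}\,:\,e_i^{\lambda_2(h_i)+1}x=0,\ i\in I\}.
$$
So the criterion can be checked inside the single module~$V(\lambda_1)$.

\section{First examples}\label{EX}

\subsection{}\label{EX10}
Suppose that $r\ge2$ and that $\lambda_1(h_i),\lambda_2(h_i)\ge d$ for some $i\in I$. The Clebsch--Gordan formula for the subalgebra spanned by $e_i,f_i,h_i$ provides a non-zero vector
$$
\sum_{a=0}^d c_a\, f_i^av_{\lambda_1}\tensor f_i^{d-a}v_{\lambda_2}\tensor v_{\lambda_3}\tensor\cdots\tensor v_{\lambda_r},\qquad c_a\in\bc,
$$
annihilated by~$e_i$. It is also annihilated by the~$e_j$, $j\ne i$. Thus, it lies in $V[d\alpha_i]$ and has rank at most $d+1$, so the bound in Theorem~\ref{thm2}(i) is attained. For $d=2s-1$ this vector is the difference of two tensors of rank at most~$s$. Hence the transvectants of order $2s-1$ cannot be omitted from Theorem~\ref{thm2}(ii).

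The bound may also be attained when $\eta$ is not a multiple of a simple root. For $\lie g=\lie{sl}_n$, the identity matrix in $\bc^n\tensor(\bc^n)^*$ spans a summand of order $n-1$ and has rank~$n$.

\subsection{}\label{EX20}
For $\lie g=\lie{sl}_2$, Corollary~\ref{MR30} gives the incomplete Segre imbedding of~\cite{AC}. For an arbitrary~$\lie g$, it shows that the Cartan product alone embeds $\bp(V(\mu))\times\bp(V(\nu))$ precisely when $\mu(h_i)\nu(h_i)=0$ for all $i\in I$. Three more examples are given below, with simple modules denoted by their dimensions.
$$
\begin{array}{c|c|c|c}
\lie g&V&V[\le1]&V[\ge2]\\ \hline
A_2&8\tensor8&27\oplus10\oplus10^*&8\oplus8\oplus1\\
G_2&7\tensor7&27\oplus14&7\oplus1\\
E_8&248\tensor248&27000\oplus30380&3875\oplus248\oplus1
\end{array}
$$
For instance, the bracket and the Killing product of two elements of~$E_8$ are determined by the components of their tensor product in the two largest summands.

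\subsection{}\label{EX30}
For $r\ge3$, an injective~$p_K$ need not be an embedding. Let $\lie g=\lie{sl}_2$ and $V=\bc^2\tensor\bc^2\tensor\bc^2$. Then $N_1$ is the plane $n_1+n_2+n_3=0$, and each line $K_1\subset N_1$ gives a morphism $(\bp^1)^3\to\bp^5$. None of these is an embedding, by Theorem~\ref{thm1}. By Theorem~\ref{thm4} all of them are injective, except for the three for which $K_1$ is spanned by a permutation of $(1,-1,0)$.

\section{Syzygies}\label{SY}
In this section we prove Theorem~\ref{thm3}. We fix a transvectant~$u$ of type~$\eta$ and of order $d\ge2$.

\subsection{}\label{SY10}
The decompositions $V(\lambda_k)=\bc v_{\lambda_k}\oplus V(\lambda_k)'$ induce a decomposition
$$
V=\bigoplus_{J\subset\{1,\dots,r\}}V^J,
$$
where the $k$th factor of $V^J$ is $V(\lambda_k)'$ if $k\in J$ and $\bc v_{\lambda_k}$ otherwise. Let $S\subset V\tensor V$ be the span of the $t\tensor t$ with $t$ decomposable. It is a $\lie g$-submodule. For each~$k$, it is fixed pointwise by the involution~$\sigma_k$ of $V\tensor V$ which interchanges the two copies of~$V(\lambda_k)$.

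\begin{lem}
Let $\pi=\sum_{\zeta<\eta}\tau_\zeta$. Then $\pi\tensor\pi$ is injective on the weight space of~$S$ of weight $2\lambda-\eta$.
\end{lem}
\begin{proof}
Let $z$ be an element of this weight space with $(\pi\tensor\pi)(z)=0$. The component of~$z$ in $V[\zeta]\tensor V[\zeta']$ vanishes unless $\zeta+\zeta'\le\eta$. By assumption it also vanishes if $\zeta,\zeta'<\eta$. Only the pairs $(0,\eta)$ and $(\eta,0)$ remain, and for them $2\lambda-\eta$ is the highest weight of $V[\zeta]\tensor V[\zeta']$. Since $z$ is symmetric, we get
$$
z=v\tensor y+y\tensor v,
$$
where $y$ has weight $\lambda-\eta$ and is annihilated by all the~$e_i$.

Write $y=\sum_{J\ne\emptyset}y^J$ with $y^J\in V^J$. The involution~$\sigma_k$ permutes the summands $V^J\tensor V^{J'}$ of $V\tensor V$. If $k\in J$, it maps $V^\emptyset\tensor V^J$ onto $V^{\{k\}}\tensor V^{J\setminus\{k\}}$. For $|J|\ge2$ the component of~$z$ in the latter space is zero. Since $\sigma_k(z)=z$, it follows that $y^J=0$ whenever $|J|\ge2$. Thus,
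$$
y=\sum_{k=1}^r v_{\lambda_1}\tensor\cdots\tensor y_k\tensor\cdots\tensor v_{\lambda_r},\qquad y_k\in V(\lambda_k)_{\lambda_k-\eta}.
$$
As $\het\eta\ge2$, we have $e_iy_k\in V(\lambda_k)'$, and so $e_i$ maps the $k$th term of this sum into~$V^{\{k\}}$. The equation $e_iy=0$ therefore implies that $e_iy_k=0$ for every~$k$. Since $V(\lambda_k)$ has no singular vector of weight $\lambda_k-\eta$, all the~$y_k$ are zero.
\end{proof}

\subsection{}\label{SY20}
Consider the homomorphism of $\lie g$-modules
$$
V\tensor V\to V(2\lambda-\eta),\qquad a\tensor b\mapsto u_0(a)u(b).
$$
By Lemma~\ref{SY10}, $2\lambda-\eta$ is not a weight of the submodule $S\cap\ker(\pi\tensor\pi)$, so our homomorphism vanishes on that submodule. Its restriction to~$S$ thus factors through $(\pi\tensor\pi)(S)$. By complete reducibility, the resulting map extends to a homomorphism $\phi:\pi(V)\tensor\pi(V)\to V(2\lambda-\eta)$. Then $\Phi(a)=\phi(a\tensor a)$ satisfies Theorem~\ref{thm3}(i).\qed

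\subsection{}\label{SY30}
To prove Theorem~\ref{thm3}(ii), let $A$ be the set of tensors
$$
(v_{\lambda_1}+y_1)\tensor\cdots\tensor(v_{\lambda_r}+y_r),\qquad y_k\in V(\lambda_k)'.
$$
It is an affine space with origin~$v$. Grade the polynomial ring $\bc[A]$ by assigning the degree $\het\zeta>0$ to the coordinates on $V(\lambda_k)_{\lambda_k-\zeta}$. Then a linear form on~$V$ of weight $\zeta-\lambda$ restricts to a homogeneous element of $\bc[A]$ of degree~$\het\zeta$.

Identify $V[\le1]^*$ with the annihilator of $V[\ge2]$ in~$V^*$. Choose a basis $z_0,\dots,z_N$ of it which consists of weight vectors, with $z_0=\xi_\lambda\circ u_0$. On~$A$ we have $z_0=1$, while $z_1,\dots,z_N$ are homogeneous of positive degrees. By~\eqref{RK50.10}, the differentials of $z_1,\dots,z_N$ span the cotangent space of~$A$ at~$v$. Hence these functions generate $\bc[A]$, by the graded Nakayama lemma.

The function $\xi_{\lambda-\eta}\circ u$ is homogeneous of degree~$d$ on~$A$. It is therefore a polynomial of total degree at most~$d$ in $z_1,\dots,z_N$. Homogenising by means of~$z_0$, we obtain $q\in S^d(V[\le1]^*)$ such that
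\begin{equation}\label{SY30.10}
\xi_{d\lambda-\eta}\big(u_0(t)^{d-1}u(t)\big)=z_0(t)^{d-1}\,\xi_{\lambda-\eta}(u(t))=q(t),\qquad t\in A.
\end{equation}
Both sides are homogeneous of degree~$d$ in~$t$, and the scalar multiples of elements of~$A$ are dense in the cone over~$X$. Thus, \eqref{SY30.10} holds for all decomposable~$t$.

Let $\mathcal O_d$ be the component of degree~$d$ of the coordinate ring of that cone. The covariant $t\mapsto u_0(t)^{d-1}u(t)$ corresponds to a homomorphism of $\lie g$-modules $V(d\lambda-\eta)^*\to\mathcal O_d$. By~\eqref{SY30.10}, it sends the generator $\xi_{d\lambda-\eta}$ into the image of the restriction map $S^d(V[\le1]^*)\to\mathcal O_d$. It therefore sends the whole module into that image, and by complete reducibility it lifts to a homomorphism $V(d\lambda-\eta)^*\to S^d(V[\le1]^*)$. This lift defines the required map~$\Theta$.\qed

\section{Fibres of the projections of order one}\label{FI}
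It remains to prove Theorem~\ref{thm4}. Throughout this section $K$ is given by~\eqref{MR60.10}.

\subsection{}\label{FI10}
Since $G$ is semisimple and simply connected, $\bc[G]$ is factorial and its only units are the non-zero constants (cf.~\cite{P}). Let $B^-$ be the opposite Borel subgroup. By the algebraic Peter--Weyl theorem, the functions $F_x$, $x\in V(\mu)$, are precisely the $F\in\bc[G]$ satisfying $F(bg)=\mu(b)F(g)$ for all $b\in B^-$, $g\in G$. As $B^-$ is connected, every prime factor of such a non-zero function is again a semi-invariant of~$B^-$. This gives the factorisation used in~\ref{MR60}, and shows that the primes which occur in it remain prime in~$\bc[G]$. From now on we identify $x$ with~$F_x$ and consider primes up to scalars.

Define a locally nilpotent derivation $E_i$ of $\bc[G]$ by
$$
(E_iF)(g)=\frac{d}{dc}F(\exp(ce_i)g)\Big|_{c=0}.
$$
Thus, $(E_ix)(g)=\xi_\mu(e_igx)$ for $x\in V(\mu)$.

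\begin{lem}
Let $i\in I$. If $\varphi$ is a prime with $(\deg\varphi)(h_i)=0$, then $E_i\varphi=0$. The rational functions $E_i\varphi/\varphi$, where $\varphi$ runs over the primes with $(\deg\varphi)(h_i)>0$, are linearly independent over~$\bc$.
\end{lem}
\begin{proof}
Let $\mu=\deg\varphi$. The linear form $\xi_\mu\circ e_i$ is non-zero if and only if $\mu(h_i)>0$. Since the $G$-orbit of~$\varphi$ spans $V(\mu)$, the same is true of~$E_i\varphi$.

Suppose that $E_i\varphi\ne0$. For $0\ne F\in\bc[G]$ let $\delta(F)$ be the largest~$n$ such that $E_i^nF\ne0$. By the Leibniz rule, $\delta(FF')=\delta(F)+\delta(F')$. Since $\delta(E_i\varphi)<\delta(\varphi)$, the prime $\varphi$ does not divide~$E_i\varphi$. Hence $E_i\varphi/\varphi$ has a pole along the divisor of~$\varphi$. The function $E_i\psi/\psi$ has no such pole for any other prime~$\psi$, and the linear independence follows.
\end{proof}

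\subsection{}\label{FI20}
Next we express the condition $t-t'\in K$ in terms of logarithmic derivatives.
\begin{lem}
Let $t=x_1\tensor\cdots\tensor x_r$ and $t'=y_1\tensor\cdots\tensor y_r$ be non-zero, and suppose that $u_0(t)=u_0(t')$. Then $t-t'\in K$ if and only if, for every $i\in I$, the rational map
$$
D_i=\Big(\frac{E_ix_k}{x_k}-\frac{E_iy_k}{y_k}\Big)_{1\le k\le r}
$$
from $G$ to $\bc^r$ takes its values in~$K_i$.
\end{lem}
\begin{proof}
Let $F=u_0(t)=u_0(t')$, regarded as a non-zero function on~$G$, and let $g\in G$. The component of $gx_k$ of weight~$\lambda_k$ is $x_k(g)v_{\lambda_k}$. For $k\in J_i$ its component of weight $\lambda_k-\alpha_i$ is
$$
\lambda_k(h_i)^{-1}(E_ix_k)(g)\,f_iv_{\lambda_k},
$$
while for $k\notin J_i$ both this component and $E_ix_k$ are zero. The same holds for the~$y_k$. Therefore $g(t-t')$ has no component of weight~$\lambda$. If $F(g)\ne0$, then by~\eqref{MR20.10} its component of weight $\lambda-\alpha_i$ equals
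$$
F(g)\,w_i(D_i(g)).
$$

The submodule $M$ generated by $t-t'$ is spanned by the vectors $g(t-t')$ with $F(g)\ne0$. Hence $M\subset V[\ge1]$, and the weight space $M_{\lambda-\alpha_i}$ is spanned by the $w_i(D_i(g))$. This weight space generates $M\cap V[\alpha_i]$, and the corresponding weight space of~$K$ is $w_i(K_i)$. Since $K\supset V[\ge2]$, we conclude that $M\subset K$ if and only if all values of~$D_i$ lie in~$K_i$ for every $i\in I$.
\end{proof}

\subsection{}\label{FI30}
We now prove Theorem~\ref{thm4}. Retain the notation of~\ref{FI20}, without assuming for the moment that $u_0(t)=u_0(t')$. Factoring the $x_k$ and the~$y_k$ into primes, we obtain
$$
D_i=\sum_\varphi\bn(\varphi)\,\frac{E_i\varphi}{\varphi}.
$$
Apply to this identity the linear forms on~$\bc^r$ which vanish on~$K_i$. By Lemma~\ref{FI10}, $D_i$ takes its values in~$K_i$ if and only if $\bn(\varphi)\in K_i$ for all~$\varphi$ with $(\deg\varphi)(h_i)>0$.

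Suppose that $p_K([t])=p_K([t'])$. After rescaling~$t'$ we have $t-t'\in K$, and so $u_0(t)=u_0(t')$. The condition in~(i) then holds by Lemma~\ref{FI20}. Conversely, suppose that this condition holds. Every prime~$\varphi$ has $(\deg\varphi)(h_i)>0$ for some~$i$, and $K_i\subset N_i$, so the coordinates of $\bn(\varphi)$ add up to zero. Thus, $u_0(t)$ and $u_0(t')$ have the same prime factorisation, and after rescaling we may assume that they are equal. Then $t-t'\in K$ by Lemma~\ref{FI20}. This proves~(i).

If two distinct points of~$X$ have the same image, then $\bn(\varphi)\ne0$ for some~$\varphi$. Choose $i$ with $(\deg\varphi)(h_i)>0$. Both $\ord_\varphi x_k$ and $\ord_\varphi y_k$ lie between $0$ and $\lambda_k(h_i)$, so $\bn(\varphi)\in K_i$ is a vector of the kind excluded in~(ii).

Conversely, let $\bn\in K_i$ be such a vector and set $n_k^\pm=\max(\pm n_k,0)$. Choose linearly independent $\varphi,\psi\in V(\varpi_i)$. They are prime, since $\varpi_i$ is not a sum of two non-zero dominant weights. The weights $\lambda_k-|n_k|\varpi_i$ are dominant, so we can choose non-zero $a_k\in V(\lambda_k-|n_k|\varpi_i)$ and set
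$$
x_k=\varphi^{n_k^+}\psi^{n_k^-}a_k,\qquad y_k=\varphi^{n_k^-}\psi^{n_k^+}a_k,\qquad 1\le k\le r.
$$
Then $\bn(\varphi)=\bn$, $\bn(\psi)=-\bn$, and the vectors attached to all other primes are zero. By~(i), the two distinct points of~$X$ obtained in this way have the same image. This proves~(ii).\qed

\section*{List of notations}
\begin{center}
\begin{tabular}{llllll}
$I$, $P^+$, $Q^+$, $\het$&\ref{MR10}&$V(\mu)$, $V(\mu)'$, $v_\mu$, $\xi_\mu$&\ref{MR10}&$R$, $F_x$&\ref{MR10}\\
$\lambda$, $V$, $v$&\ref{MR20}&$V[\eta]$, $V[\ge d]$, $V[\le d]$&\ref{MR20}&$\tau_\eta$, $u_0$&\ref{MR20}\\
$J_i$, $N_i$, $w_i$&\ref{MR20}&$X$, $p_K$&\ref{MR30}&$\brk$&\ref{MR40}\\
$K_i$, $\bn(\varphi)$&\ref{MR60}&$W$, $C(t)$, $\ell(t)$&\ref{RK20}&$T_t$&\ref{RK50}\\
$V^J$, $S$, $\sigma_k$&\ref{SY10}&$E_i$&\ref{FI10}&$D_i$&\ref{FI20}
\end{tabular}
\end{center}

\end{document}
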